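\documentclass[11pt]{amsart}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}{\operatorname{Op}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\alg}{{\mathcal A}}
\newcommand{\hil}{{\mathcal H}}

\title[The Stone--von Neumann theorem by counting curves]{The Stone--von Neumann
theorem for the gauge group $SU(2)$ by counting curves on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of the Stone--von Neumann theorem of Gelca and
Uribe for the moduli space of flat $SU(2)$-connections on the torus. First we
cut the torus into a square and observe that the vanishing of the Jones--Wenzl
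idempotent on $r-1$ strands expresses every multicurve in terms of $(r-1)^2$
short ones. Then we compare dimensions and conclude that the reduced skein
algebra is the algebra of all operators on non-abelian theta functions. The
count does not use the value of any coefficient in the skein relations.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:1}

This paper proves the Stone--von Neumann theorem for the non-abelian theta
functions of the torus by imitating a dimension count that works for classical
theta functions. The theorem is due to Gelca and Uribe \cite[\S 5.5]{GU}, who
modeled it on the work of Weil \cite{weil}. It concerns the representation of
the reduced Reshetikhin--Turaev skein algebra of the torus given by Weyl
quantization, with Planck's constant $\frac{1}{2r}$, and it makes three
assertions:

$\bullet$ this representation is irreducible;

$\bullet$ up to equivalence, no other irreducible representation makes the
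simple closed curves act as self-adjoint operators;

$\bullet$ every operator on the Hilbert space is a linear combination of
quantized Wilson lines.

The original proof starts from the relations of Bullock and Przytycki
\cite{BP}. It applies them to an eigenvector of one generator and solves a system
of trigonometric equations for the matrix of the other, with a separate argument
for the eigenvalue at which the system degenerates. The third assertion is quoted
from Gelca \cite{gelca}. Computations of this kind can be organized with the
raising and lowering operators of Havl\'{\i}\v{c}ek and Po\v{s}ta \cite{HP}, as
Takenov \cite{takenov} did for generic representations at other roots of unity.

A second route is to show that the reduced skein algebra is a matrix algebra.
This is true in every genus, and goes back to unpublished work of Roberts and to
Sikora \cite{sikora}. The proof in \cite[\S 6.2]{GU} finds the dimension of the
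algebra by means of handle slides, connected sums, and surgery. March\'e
\cite{marche} dispenses with surgery, but uses colored trivalent graphs, fusion
rules, and the nondegeneracy of the pairing between complementary handlebodies.
For irreducibility in every genus see also \cite{BW}.

We too compare dimensions. The vanishing of the last Jones--Wenzl idempotent
allows one to trade $r-1$ parallel strands for strands that turn back. This is
the usual reason why reduced skein modules of handlebodies are finite
dimensional (see \cite[\S 3.1]{marche}). Our observation is that {\em on the
torus this trade alone gives the sharp bound $(r-1)^2$ for the dimension}. No
presentation of the algebra is needed, nor any of the tools from the previous
paragraph. The argument is specific to genus one, as is the theorem it proves.

We begin with the count for classical theta functions, and then describe the
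Weyl quantization of the moduli space and the skein algebra. The proof occupies
\S\ref{sec:4}, with the new step in Lemma~\ref{shorten}. The last section
deduces the representation of the mapping class group and checks that Weyl
quantization does represent the skein algebra, a fact that the statement of the
theorem takes for granted.

\section{The prototype}\label{sec:2}

Fix an integer $r\geq 2$ and set $t=e^{\frac{i\pi}{2r}}$. The space of classical
theta functions has an orthonormal basis $\theta_j$,
$j\in{\mathbb Z}/2r{\mathbb Z}$. For $(p,q)\in{\mathbb Z}^2$, the Weyl
quantization of $e^{2\pi i(px+qy)}$ is the unitary operator
\begin{equation*}
e_{(p,q)}\theta_j=t^{-pq-2qj}\theta_{j+p}.
\end{equation*}
Comparing exponents gives
\begin{equation}\label{heis}
e_ue_w=t^{\det(u,w)}e_{u+w},\qquad u,w\in{\mathbb Z}^2.
\end{equation}

Consider the algebra with generators $U,V$ and relations $UV=t^2VU$,
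$U^{2r}=V^{2r}=1$. It is spanned by $(2r)^2$ monomials. It acts on theta
functions by $U\mapsto e_{(1,0)}$ and $V\mapsto e_{(0,1)}$, that is, by a cyclic
shift and a diagonal matrix with distinct entries. These two generate all
$2r\times 2r$ matrices. So the algebra is a full matrix algebra and has just one
irreducible representation. This is the Stone--von Neumann theorem for the
finite Heisenberg group (compare \cite[\S 3.1]{GU}). We will repeat the
argument with multicurves in place of monomials.

\section{Non-abelian theta functions on the torus}\label{sec:3}

\subsection{The Weyl quantization of the pillow case}\label{sec:3.1}

The moduli space of flat $SU(2)$-connections on the torus is the pillow case
$({\mathbb R}^2/{\mathbb Z}^2)/\pm 1$. Its quantization takes place on the space
$\hil$ of odd theta functions. Put $\zeta_j=\theta_j-\theta_{-j}$, so that
$\zeta_0=\zeta_r=0$, and rescale the inner product to make
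$\zeta_1,\ldots,\zeta_{r-1}$ an orthonormal basis of $\hil$.

The function $2\cos 2\pi(px+qy)$ is quantized by the restriction $C(p,q)$ of
$e_{(p,q)}+e_{(-p,-q)}$ to $\hil$. This operator is self-adjoint by
(\ref{heis}). In particular,
\begin{equation}\label{XY}
C(1,0)\zeta_j=\zeta_{j-1}+\zeta_{j+1},\qquad
C(0,1)\zeta_j=2\cos\frac{j\pi}{r}\,\zeta_j.
\end{equation}

Let $S_n$ be the Chebyshev polynomials given by $S_{-1}=0$, $S_0=1$, and
$S_{n+1}(x)=xS_n(x)-S_{n-1}(x)$. If $\gamma$ is a simple closed curve in the
primitive class $(p,q)$, its Wilson line in the $n$-dimensional irreducible
representation of $SU(2)$ is $W_{\gamma,n}=S_{n-1}(2\cos 2\pi(px+qy))$. Since
$e_{ku}=e_u^k$, its quantization is
\begin{equation}\label{wilson}
\op(W_{\gamma,n})=S_{n-1}(C(p,q)).
\end{equation}

\subsection{The reduced Reshetikhin--Turaev skein algebra of the
torus}\label{sec:3.2}

The Reshetikhin--Turaev skein module of an oriented $3$-manifold is the complex
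vector space spanned by the isotopy classes of framed links, modulo the
relations of Kirby and Melvin \cite{KM}. A trivial component is worth
$t^2+t^{-2}$. If $L_H$ and $L_V$ are the two smoothings of a crossing of $L$, then
\begin{equation*}
L=tL_H+t^{-1}L_V\qquad\mbox{or}\qquad L=\epsilon(tL_H-t^{-1}L_V),
\end{equation*}
the first for a crossing of two components, the second for a self-crossing of
sign $\epsilon$. A smoothing carries a minus sign exactly when it preserves the
number of components. So multiplying each link with $k$ components by $(-1)^k$
turns these relations into those of the Kauffman bracket at the primitive
$4r$th root of unity $A=-t$.

Through this identification we have the Jones--Wenzl idempotents
$f^0,\ldots,f^{r-1}$. The idempotent $f^n$ consists of $n$ parallel strands plus
a linear combination of the other crossingless matchings of the same $2n$
endpoints \cite[Chapter 13]{lickorish}. The {\em reduced} skein module
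$\widetilde{RT}_t$ is the quotient by the relation $f^{r-1}=0$, imposed in every
ball. Stacking links makes
\begin{equation*}
\alg=\widetilde{RT}_t({\mathbb T}^2\times[0,1])
\end{equation*}
an algebra. Our representations are complex linear and unital, so $t$ always
acts as multiplication by $e^{\frac{i\pi}{2r}}$.

Links are drawn as diagrams on the torus, with the blackboard framing. For
$n=\gcd(p,q)$, the {\em multicurve} $(p,q)$ consists of $n$ parallel simple
closed curves in the class $(p/n,q/n)$. Thus $(p,q)=(-p,-q)$, and $(0,0)$ is the
empty link. The count uses only two consequences of the definitions.

\begin{itemize}
\item[(A)] Diagrams without crossings span $\alg$. Each of them is a scalar
multiple of the multicurve formed by its noncontractible components.
\item[(B)] A diagram that meets a rectangle in $r-1$ parallel strands is a
linear combination of the diagrams obtained by replacing these strands with the
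other crossingless matchings of their endpoints. In every such matching, an arc
turns back at each end of the rectangle.
\end{itemize}

The subject of the theorem is the following {\em Weyl representation}.

\begin{proposition}\label{exists}
There is a representation of $\alg$ on $\hil$ in which the curve $(p,q)$ acts as
$C(p,q)$ whenever $p$ and $q$ are coprime.
\end{proposition}

This is known from \cite{GU0} and \cite[\S 5.4]{GU}. A proof that is independent
of those papers, and of \S\ref{sec:4}, is included in \S\ref{sec:5.2}.

\section{The Stone--von Neumann theorem from a count of
multicurves}\label{sec:4}

\subsection{Shortening a multicurve}\label{sec:4.1}

Call $|p|+|q|$ the {\em length} of the multicurve $(p,q)$.

\begin{lemma}\label{shorten}
In $\alg$, a multicurve $(p,q)$ of length $\ell\geq r-1$ is a linear combination
of $(p,-q)$ and of shorter multicurves. If $\ell\geq r$ or $pq=0$, the shorter
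multicurves suffice.
\end{lemma}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.9]
\foreach \x in {0,1.45,3.3,4.75} \draw[gray] (\x,0) rectangle (\x+1,1);
\draw[thick] (0,.75)--(.5,1) (0,.25)--(1,.75) (.5,0)--(1,.25);
\begin{scope}[xshift=1.45cm]
\draw[thick] (0,.75)--(.5,1);
\draw[thick] (0,.25) .. controls (.4,.45) and (.8,.15) .. (.5,0);
\draw[thick] (1,.75) .. controls (.7,.6) and (.7,.2) .. (1,.25);
\end{scope}
\begin{scope}[xshift=3.3cm]
\draw[thick] (0,.5)--(.5,1) (.5,0)--(1,.5);
\end{scope}
\begin{scope}[xshift=4.75cm]
\draw[thick] (0,.5)--(.5,0) (.5,1)--(1,.5);
\end{scope}
\draw[->] (1.1,.5)--(1.35,.5);
\draw[->] (4.4,.5)--(4.65,.5);
\node at (.5,-.18) {$(2,1)$};
\node at (1.95,-.18) {$(0,1)$};
\node at (3.8,-.18) {$(1,1)$};
\node at (5.25,-.18) {$(1,-1)$};
\end{tikzpicture}
\caption{The lemma for $r=3$, with $\ell=r$ on the left and $\ell=r-1$ on the
right.}
\label{square}
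\end{figure}

\begin{proof}
View the torus as a square with opposite sides identified. Statements (A) and
(B) are unchanged by a reflection of the square, so we may assume $p,q\geq 0$.
Draw $(p,q)$ with straight lines that miss the corners. It meets each vertical
side in $p$ points and each horizontal side in $q$ points. It therefore consists
of $\ell$ parallel segments, each going from the left or bottom side to the
right or top side (Figure~\ref{square}). If $pq\neq 0$, the segment nearest to
the upper left corner joins the left side to the top.

Apply (B) to $r-1$ adjacent segments, sparing that corner segment if
$\ell\geq r$ and $pq\neq 0$. Let $D$ be one of the resulting diagrams. It has no
crossings and meets the sides of the square in the same points as before. One
of its arcs turns back, with both ends in the union of the left and bottom
sides.

By (A), $D$ is a multiple of a multicurve $(p',q')$. Orient the noncontractible
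components of $D$ in parallel, so that their total homology class is $(p',q')$.
Then $p'$ and $q'$ count, with signs, the passages of these components through
the vertical and the horizontal side. Hence
\begin{equation*}
|p'|\leq p,\qquad |q'|\leq q.
\end{equation*}

Suppose that $(p',q')$ is not shorter than $(p,q)$. Then both are equalities. So
every arc of $D$ lies on an oriented component, and all passages through a given
side have the same direction. After reversing the orientation if necessary,
$(p',q')$ is $(p,q)$ or $(p,-q)$, and we can arrange the first case if $pq=0$.

In the first case, $D$ enters the square at all its points on the left and
bottom sides. This is impossible, because the arc that turns back cannot enter
at both of its ends. In the second case, $D$ enters at all its points on the
left and top sides. This is impossible for the same reason if the corner segment
was spared.
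\end{proof}

\begin{proposition}\label{count}
The dimension of $\alg$ is at most $(r-1)^2$.
\end{proposition}

\begin{proof}
By (A), Lemma~\ref{shorten}, and induction on the length, $\alg$ is spanned by
the multicurves
\begin{equation}\label{basis}
(p,q)\mbox{ with }|p|+|q|\leq r-2,\qquad
(p,r-1-p)\mbox{ with }1\leq p\leq r-2.
\end{equation}
There is one multicurve of length $0$, and there are $2\ell$ of each length
$\ell\geq 1$. So the list has $1+(r-1)(r-2)+(r-2)=(r-1)^2$ entries.
\end{proof}

\subsection{The Stone--von Neumann theorem on the pillow case}\label{sec:4.2}

\begin{theorem}\label{SvN}
The Weyl representation is an isomorphism $\alg\rightarrow\End(\hil)$. Moreover:
\begin{itemize}
\item[a)] It is irreducible, and simple closed curves act in it as self-adjoint
operators.
\item[b)] Every irreducible representation of $\alg$ is equivalent to it. For a
representation on a Hilbert space in which simple closed curves act as
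self-adjoint operators, the equivalence can be chosen unitary.
\item[c)] The operators $\op(W_{\gamma,n})$ span $\End(\hil)$.
\end{itemize}
\end{theorem}

\begin{proof}
By (\ref{XY}), the eigenvalues of $C(0,1)$ are distinct, so the projections $P_j$
onto the lines ${\mathbb C}\zeta_j$ are polynomials in $C(0,1)$. The operator
$P_{j\pm1}C(1,0)P_j$ sends $\zeta_j$ to $\zeta_{j\pm 1}$ and kills the other
basis vectors. Products of these operators give all matrix units, so $\alg$ maps
onto $\End(\hil)$. The target has dimension $(r-1)^2$, and by
Proposition~\ref{count} the map is an isomorphism.

Part a) follows, since the $C(p,q)$ are self-adjoint.

Part b) is a standard property of matrix algebras, which we spell out to cover
spaces of any dimension. Let $E_{jk}\in\alg$ correspond to the matrix units, and
take an irreducible representation of $\alg$. Because
$1=\sum_jE_{j1}E_{11}E_{1j}$, it contains a vector $v=E_{11}v\neq 0$. Put
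$v_j=E_{j1}v$. The map $\zeta_j\mapsto v_j$ is a nonzero intertwiner, so it is
injective by a). Its image is invariant and finite dimensional (hence closed, in
a Hilbert space), so it is the whole space. If $(0,1)$ acts as a self-adjoint
operator, its eigenvectors $v_j$ are orthogonal. If $(1,0)$ does too, then for
$1\leq j\leq r-2$,
\begin{equation*}
\|v_{j+1}\|^2=\langle (1,0)v_j,v_{j+1}\rangle
=\langle v_j,(1,0)v_{j+1}\rangle=\|v_j\|^2.
\end{equation*}
Choosing $\|v\|=1$ makes the intertwiner unitary.

For c), recall that $\alg$ is spanned by multicurves, which are powers $\gamma^k$
of simple closed curves. Each $\gamma^k$ is a linear combination of the skeins
$S_{n-1}(\gamma)$, and these act as $\op(W_{\gamma,n})$ by (\ref{wilson}).
\end{proof}

\begin{remark}
It follows that the multicurves (\ref{basis}) form a basis of $\alg$, the
counterpart of the monomials in \S\ref{sec:2}. As we recall it, a basis of
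$\End(\hil)$ made of quantized cosines and indexed by essentially the same
lattice points appears in \cite{gelca}, so we claim no novelty for the index
set. Uniqueness comes from the fact that these multicurves span $\alg$ itself,
before any representation is chosen.
\end{remark}

\section{The mapping class group and the solid torus}\label{sec:5}

\subsection{The exact Egorov identity}\label{sec:5.1}

We record the consequence from which Gelca and Uribe recover the
Reshetikhin--Turaev representation, together with their argument
\cite[\S 6.1]{GU}.

\begin{cor}
For each $h\in SL(2,{\mathbb Z})$ there is a unitary operator $\rho(h)$ on
$\hil$, unique up to a scalar, such that for all $\gamma$ and $n$,
\begin{equation*}
\op(W_{h(\gamma),n})=\rho(h)\op(W_{\gamma,n})\rho(h)^{-1}.
\end{equation*}
These operators form a projective representation of $SL(2,{\mathbb Z})$.
\end{cor}

\begin{proof}
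The map $h$ induces an automorphism of $\alg$ that permutes the simple closed
curves. Compose it with the Weyl representation and apply Theorem~\ref{SvN} b) to
obtain $\rho(h)$. By c), $\rho(h)$ is unique up to a scalar. Hence
$\rho(h')\rho(h)$ is a multiple of $\rho(h'h)$.
\end{proof}

\subsection{The Weyl representation from the skein module of the solid
torus}\label{sec:5.2}

We close with the proof postponed in \S\ref{sec:3.2}. It uses three textbook
facts about the Kauffman bracket at a primitive $4r$th root of unity $A$, for
$0\leq n\leq r-1$ (see \cite[Chapters 13 and 14]{lickorish}, or
\cite[\S 2.3 and Lemma 3.1]{marche}):
\begin{itemize}
\item[(i)] the closure of $f^n$ along the core $\alpha$ of a solid torus is
$S_n(\alpha)$;
\item[(ii)] encircling $f^n$ by a meridian multiplies it by
$-(A^{2n+2}+A^{-2n-2})$;
\item[(iii)] a skein in $S^3$ that contains $f^{r-1}$ has bracket zero.
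\end{itemize}
With our sign convention, the closure in (i) becomes $(-1)^nS_n(\alpha)$ and the
factor in (ii) becomes $t^{2n+2}+t^{-2n-2}$.

\begin{proof}[Proof of Proposition~\ref{exists}]
Glue ${\mathbb T}^2\times[0,1]$ to a solid torus, with $(1,0)$ parallel to the
core $\alpha$ and $(0,1)$ a meridian. Then $\alg$ acts on
$\widetilde{RT}_t(S^1\times{\mathbb D}^2)$, which is spanned by the powers of
$\alpha$. Put $z_j=S_{j-1}(\alpha)$. By (i) and (ii), $z_0=z_r=0$ and
\begin{equation*}
(1,0)z_j=z_{j-1}+z_{j+1},\qquad (0,1)z_j=2\cos\frac{j\pi}{r}\,z_j,
\qquad 1\leq j\leq r-1.
\end{equation*}
The first formula shows that $z_1,\ldots,z_{r-1}$ span the module. By (iii), the
standard embedding in $S^3$ defines a linear functional on the module. Its value
on $z_j$ is $S_{j-1}(t^2+t^{-2})=\sin\frac{j\pi}{r}/\sin\frac{\pi}{r}\neq 0$. So
the $z_j$ are nonzero eigenvectors with distinct eigenvalues, and they form a
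basis. Identify $z_j$ with $\zeta_j$. By (\ref{XY}), the curves $(1,0)$ and
$(0,1)$ act as $C(1,0)$ and $C(0,1)$.

Write $\gamma_u$ for the curve in a primitive class $u$. If $\det(u,w)=1$, then
$\gamma_u$ and $\gamma_w$ cross once. With ${\mathbb T}^2\times[0,1]$ oriented as
in \cite{GU}, smoothing the crossing gives
\begin{equation*}
\gamma_u\gamma_w=t\gamma_{u+w}+t^{-1}\gamma_{u-w},\qquad
\gamma_w\gamma_u=t^{-1}\gamma_{u+w}+t\gamma_{u-w}.
\end{equation*}
By (\ref{heis}), the operators $C(u)$ satisfy the same two equations. As
$t^4\neq 1$, the equations can be solved for the terms indexed by $u\pm w$. So
if $\gamma_u$ and $\gamma_w$ act as $C(u)$ and $C(w)$, then $\gamma_{u\pm w}$
acts as $C(u\pm w)$. By the Euclidean algorithm, every primitive class is
reached from $(1,0)$ and $(0,1)$ by such steps.
\end{proof}

\end{document}
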